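\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algorithm}{Algorithm}

\newcommand{\OPT}{\mathtt{OPT}}
\newcommand{\REW}{\mathtt{REW}}
\newcommand{\ALG}{\mathtt{ALG}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\gmin}{g_{\min}}
\newcommand{\gmax}{g_{\max}}
\newcommand{\xhdr}[1]{\medskip\noindent\textbf{#1}}

\title{Adversarial Bandits with Knapsacks, without Guessing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{Adversarial Bandits with Knapsacks}, an algorithm collects rewards for $T$ rounds while consuming $d$ limited resources, and all outcomes are chosen by an adversary. Immorlica, Sankararaman, Schapire and Slivkins proved that competitive ratio $O(d\log T)$ is achievable against the best fixed distribution over arms. Their guarantee in expectation rests on a primal-dual game and a random guess of the optimum. Their high-probability guarantee needs a second, much more involved algorithm.

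We give one short proof of both. We run a single bandit algorithm, once, and divide each reward by an affine function of the reward collected so far. The analysis is one inequality, applied to the null arm and then to the benchmark. It recovers the original bound with its exact constants, holds with high probability, and improves the $T^{3/4}$ in the high-probability regret term to $\sqrt{T}$.
\end{abstract}

\section{Introduction}

\emph{Bandits with Knapsacks} (\emph{BwK}) models sequential decisions under supply or budget constraints \citep{BKS}. Each round, an algorithm picks one of $K$ arms, earns a reward and consumes some of each of $d$ resources. It must stop after $T$ rounds, or earlier if it overspends the budget $B$ of some resource.

\citet{ISSS} introduced the adversarial version. Here the algorithm cannot tell whether to spend now or to save for better rounds, so its reward $\REW$ can only approach a fraction of $\OPT$, the expected reward of the best fixed distribution over arms. Their main result (Theorem~5.1 there) is a reduction to adversarial bandits which, given a range $[\gmin,\gmax]$ with $\OPT\le\gmax$, achieves
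\begin{equation}\label{eq:intro}
\E[\REW]\;\ge\;\frac{\OPT-\gmin}{(d+1)\ln(\gmax/\gmin)}-\text{(regret term)}.
\end{equation}
The range $[\sqrt T,T]$ gives competitive ratio $O(d\log T)$, and the factor $\log T$ is necessary.

Their proof draws a random guess for $\OPT$, runs two learners in a Lagrangian game, compares the outcome to a family of linear programs, and integrates over the guess. Since the guess is usually wrong, this works only in expectation. For a high-probability bound (Theorem~6.1 there), they estimate the values of the linear programs by inverse propensity scoring and restart the game whenever the estimate doubles.

\xhdr{Our contribution.}
We prove \eqref{eq:intro}, in expectation and with high probability at once, for a simpler algorithm. There is no guess, dual learner, linear program, estimator or restart. We use no result of \citet{ISSS}: the only input is the regret bound of the bandit algorithm, which their theorem assumes as well.

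\xhdr{The idea.}
Let $G(x)=\frac{\gmin}{d+1}+x\ln\frac{\gmax}{\gmin}$. We give the bandit algorithm the payoff
\[
\frac{\text{reward}}{G(\text{reward collected so far})}-\frac{\text{cost}}{B},
\]
where the cost of an arm is its largest consumption of any resource. Ignoring regret and rounding, \eqref{eq:intro} says that $G(\REW)\ge \OPT/(d+1)$. Suppose this is false. The first terms of the algorithm's payoffs then add up to $\int_0^{\REW}dx/G(x)<1$. The algorithm does at least as well as the null arm, so its total cost is below $B$ and it never stops early. It also does at least as well as the benchmark, whose total payoff is at least $(d+1)-d=1$. This is a contradiction.

The full proof is this argument, with two short pieces of the same integral set aside to pay for the regret.

\section{Related work}

Stochastic BwK is due to \citet{BKS}; see \citet[Chapter~10]{Slivkins} for a survey that includes the adversarial version. From \citet{ISSS} we keep the Lagrangian form of the payoff and the two comparisons, with the null arm and with the benchmark. The integral of $1/G$ plays the role of their average over the guess. Collapsing the resources to their maximum appears in a remark in their Section~5, credited to Kesselheim and Singla. That remark dispenses with the dual learner, but keeps the guess and loses a factor $2d/(d+1)$.

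\citet{KS} also use a single learner. By smoothing the maximum they obtain the optimal ratio $O(\log d\log T)$ in expectation, a better dependence on $d$ than the one we reprove. Their reduction is tuned to the value of $\OPT$, and the factor $\log T$ is paid when this value is unknown. \citet{CCK} achieve ratio $T/B$, which is better for large budgets.

Closest in spirit is \citet{SMS}; see also \citet{SS} for contextual bandits. They run one learner and multiply consumption by a weight that grows with the consumption so far. They obtain sublinear regret while overspending by a logarithmic factor. Their weights are not bounded in advance, so they need a learner that adapts to the scale of its payoffs. We shrink the rewards instead. The payoff range is then fixed from the start, and any bandit algorithm can be used as a black box.

Rising prices are a classical tool in online packing \citep{AAP,ZCL}, and our implicit price $G/B$ is a relative of the exponential thresholds used there, indexed by reward rather than by consumption. Weighting a reward inversely to the utility already received is familiar from online fair division \citep{GPK}. We have not seen it applied to BwK.

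\section{Preliminaries}

\xhdr{Bandits with Knapsacks.}
The parameters are $K,T\ge2$, $d\ge1$ and $0<B\le T$. Before the game, an adversary fixes rewards $r_t(a)\in[0,1]$ and consumptions $c_{t,i}(a)\in[0,1]$ for all rounds $t\in[T]$, arms $a\in[K]$ and resources $i\in[d]$. One arm is the \emph{null arm}, whose rewards and consumptions are all zero. In round $t$ the algorithm picks $a_t$ and sees the reward and consumptions of that arm only. The last round $\tau$ is the first one in which the total consumption of some resource exceeds $B$, or $T$ if there is none. We write $\REW_s=\sum_{t\le s}r_t(a_t)$ and $\REW=\REW_\tau$.

Define the \emph{cost} $c_t(a)=\max_i c_{t,i}(a)$. For a distribution $X$ over arms and a function $h$ of the arm, let $h(X)=\sum_a X(a)h(a)$.

\xhdr{Benchmark.}
$\OPT$ is the largest expected total reward obtainable by drawing arms $b_1,b_2,\ldots$ independently from one distribution. Let $X^*$ attain it, and let $\sigma$ be the random last round of that play. No budget is exceeded before round $\sigma$, so $\sum_{t\le\sigma}c_t(b_t)\le dB+1$. The event $\{t\le\sigma\}$ is independent of $b_t$, so in expectation we may replace $b_t$ by $X^*$:
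\begin{equation}\label{eq:bench}
\E\sum_{t\le\sigma}r_t(X^*)=\OPT,\qquad \E\sum_{t\le\sigma}c_t(X^*)\le dB+1.
\end{equation}

\xhdr{Adversarial online learning.}
A learner $\ALG$ picks arms $a_t$ and receives payoffs $f_t(a_t)$. The function $f_t$ may depend on $a_1,\ldots,a_{t-1}$, and takes values in a known interval of length $W$. We say that $\ALG$ has \emph{regret bound $R$ at level $\delta$} if, against every such adversary, with probability at least $1-\delta$,
\begin{equation}\label{eq:regret}
\sum_{t\le s}f_t(a)\;\le\;\sum_{t\le s}f_t(a_t)+WR\qquad\text{for all arms $a$}
\end{equation}
holds for $s=T$. Then \eqref{eq:regret} holds for all $s\le T$ simultaneously with the same probability, because the adversary could switch to constant payoffs after the first violation. Like \citet{ISSS}, we assume that $R$ is known. With bandit feedback, EXP3.P has $R=O(\sqrt{KT\log(K/\delta)})$ \citep{ACFS,BCB}.

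\section{A simple algorithm for Adversarial BwK}

\begin{algorithm}\label{alg}
The input is a range $0<\gmin<\gmax$ and a bandit learner $\ALG$ with regret bound $R$ at level $\delta$. Let
\[
L=\ln\frac{\gmax}{\gmin},\qquad G(x)=\frac{\gmin}{d+1}+Lx.
\]
In each round $t$, play the arm $a_t$ chosen by $\ALG$, and report to $\ALG$ the payoff $f_t(a_t)$, where
\[
f_t(a)=\frac{r_t(a)}{G_t}-\frac{c_t(a)}{B},\qquad G_t=G(R+\REW_{t-1}+1).
\]
The payoff range given to $\ALG$ is $[-1/B,\,1/G_1]$.
\end{algorithm}

\begin{theorem}\label{thm:main}
Suppose $\OPT\le\gmax$. With probability at least $1-\delta$, Algorithm~\ref{alg} satisfies
\begin{equation}\label{eq:main}
\REW\;\ge\;\frac{\OPT-\gmin}{(d+1)\ln(\gmax/\gmin)}-\Bigl(1+\frac{\OPT}{(d+1)B}\Bigr)(R+1).
\end{equation}
If $\delta\le 1/T$, the same lower bound holds for $\E[\REW]$.
\end{theorem}

The guarantees of \citet{ISSS} are phrased in terms of two learners. Here they are in that form.

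\begin{corollary}\label{cor:orig}
Let $R_1$ and $R_2$ be regret bounds at level $\delta<1/2$ for a bandit learner over the $K$ arms and a full-feedback learner over the $d$ resources, respectively. Run Algorithm~\ref{alg} with the first learner.
\begin{itemize}
\item[(a)] If $\OPT\le\gmax$ and $\delta\le1/T$, then
\[
\E[\REW]\;\ge\;\frac{\OPT-\gmin}{(d+1)\ln(\gmax/\gmin)}-\Bigl(1+\frac{\OPT}{dB}\Bigr)(R_1+R_2)-1.
\]
For $[\gmin,\gmax]=[\sqrt T,T]$ the first term is $(\OPT-\sqrt T)\big/\bigl(\tfrac12(d+1)\ln T\bigr)$.
\item[(b)] For $[\gmin,\gmax]=[1,T]$, with probability at least $1-\delta$,
\[
\REW\;\ge\;\frac{\OPT}{(d+1)\ln T}-\frac{4T}{B}\,R_1.
\]
\end{itemize}
\end{corollary}

\begin{remark}
Part (a) with $\delta=T^{-3}$ is exactly the guarantee of their Theorem~5.1, under the same assumptions. Part (b) implies the guarantee of their Theorem~6.1, whose regret term has an extra summand $\frac TB KT^{3/4}\log^{1/2}(1/\delta)$. That theorem also assumes $B>5KT^{3/4}\log(2T^2)$ and a learner that explores uniformly, neither of which is needed here.
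\end{remark}

\subsection{Analysis: proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:orig}}

The payoffs $f_t$ depend only on earlier arms and lie in the stated range; set them to $0$ after round $\tau$. So, with probability at least $1-\delta$, \eqref{eq:regret} holds for all $s\le\tau$ with $W=1/G_1+1/B$. Call this the \emph{clean event}.

The theorem is trivial if $\OPT\le\gmin$. Otherwise let $y=\frac{\OPT-\gmin}{(d+1)L}>0$ be the first term in \eqref{eq:main}. Then
\begin{equation}\label{eq:y}
G(y)=\frac{\OPT}{d+1},\qquad \int_0^y\frac{dx}{G(x)}=\frac1L\ln\frac{\OPT}{\gmin}\le1.
\end{equation}
Put $z=(R+1)\,G(y)/B$, so that the right-hand side of \eqref{eq:main} is $y-R-1-z$.

\xhdr{Crux of the proof.}

\begin{lemma}\label{lem:crux}
On the clean event, $\REW\ge y-R-\max\{1,z\}$.
\end{lemma}

\begin{proof}
Let $x_t=R+\REW_t$, and suppose that $y-x_\tau>\max\{1,z\}$. In particular, $G_t=G(x_{t-1}+1)\le G(y)$ for all $t\le\tau$.

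Cut $[0,y]$ at the points $x_0\le x_1\le\dots\le x_\tau$. The first piece has length $R$, and $G\le G_1$ on it. The piece $[x_{t-1},x_t]$ has length $r_t(a_t)\le1$, so $G\le G_t$ on it. The last piece is longer than $z$, and $G\le G(y)$ on it. Hence
\[
\frac{R}{G_1}+\sum_{t\le\tau}\frac{r_t(a_t)}{G_t}+\frac{R+1}{B}\;<\;\int_0^y\frac{dx}{G(x)}\;\le\;1.
\]
Combine this with \eqref{eq:regret}, averaged over an arbitrary distribution $X$. For every $s\le\tau$,
\begin{equation}\label{eq:key}
\sum_{t\le s}\Bigl(\frac{r_t(X)}{G(y)}-\frac{c_t(X)}{B}\Bigr)
\;\le\;\sum_{t\le s}f_t(a_t)+\frac{R}{G_1}+\frac RB
\;<\;1-\frac1B-\frac1B\sum_{t\le s}c_t(a_t).
\end{equation}

Take $X$ to be the null arm and $s=\tau$. Then \eqref{eq:key} gives $\sum_{t\le\tau}c_t(a_t)<B$. No budget is exceeded, so $\tau=T$.

Now take $X=X^*$. For every $s\in[T]$ the left-hand side of \eqref{eq:key}, which depends only on the instance, is less than $1-1/B$. But by \eqref{eq:bench} and \eqref{eq:y}, its expectation at $s=\sigma$ is at least
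\[
\frac{\OPT}{G(y)}-\frac{dB+1}{B}=1-\frac1B.
\]
This is a contradiction.
\end{proof}

\xhdr{Wrapping up.}
The lemma gives \eqref{eq:main} with $\min\{1,z\}$ to spare. Since $\REW\ge0$ always, passing to the expectation loses at most $\delta y$. By \eqref{eq:y} we have $y/G(y)\le1$. So if $\delta\le1/T$, then $\delta y\le G(y)/T\le\min\{1,z\}$, because $\OPT\le T$ and $B\le T$. This proves Theorem~\ref{thm:main}.

\begin{proof}[Proof of Corollary~\ref{cor:orig}]
With two or more actions, a regret bound at level $\delta<1/2$ is at least $1$: the adversary can pay $1$ in the first round to an action that is chosen with probability at most $1/2$, and pay nothing otherwise. Thus $R_1\ge1$, and $R_2\ge1$ unless $d=1$. In either case $\frac{R_1+1}{d+1}\le\frac{R_1+R_2}{d}$, which gives (a). Part (b) follows from \eqref{eq:main} using $R_1\ge1$, $\OPT\le T$, $B\le T$ and $(d+1)\ln T\ge1$.
\end{proof}

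\section{Extensions}

\xhdr{Other feedback models.}
The proof uses the learner only through \eqref{eq:regret}. So Theorem~\ref{thm:main} holds unchanged with a full-feedback learner when all outcomes are revealed. It also holds with a contextual learner, if the arms are read as policies and one policy is null.

\xhdr{The fractional benchmark.}
The proof uses the benchmark only through \eqref{eq:bench} and $\OPT\le T$. So Theorem~\ref{thm:main} also holds with $\OPT$ replaced by the linear relaxation of \citet{ISSS}: the maximum of $\sum_{t\le\sigma}r_t(X)$ over all fixed $\sigma\in[T]$ and all $X$ such that $\sum_{t\le\sigma}c_{t,i}(X)\le B$ for each $i$.

\section{Lower bound}

For completeness, we show that the logarithm is necessary. This section is independent of the previous ones. The result and the instances are from \citet[Section~8]{ISSS}. At the price of a worse constant, we replace their optimization over spending plans by a weighted average.

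\begin{theorem}
Let $d=1$, $K=2$, let $B$ be a positive integer, and let $n=\lfloor T/B\rfloor$. For every algorithm there is an instance with $\OPT\ge B^2/T$ and $\OPT\ge\frac{\ln n}{16}\,\E[\REW]$.
\end{theorem}

\begin{proof}
The non-null arm consumes $1$ in every round. Split the first $nB$ rounds into $n$ phases of length $B$. In instance $k\in[n]$, this arm pays $j/n$ in each round of phase $j\le k$, and $0$ after phase $k$. Always playing it earns at least $B/n\ge B^2/T$.

In instance $k$, consider playing this arm with probability $1/(2k)$ in every round. By Markov's inequality, each of the first $kB$ rounds is reached with probability at least $1/2$. Hence $\OPT^{(k)}\ge\frac1{4k}\sum_{j\le k}\frac{jB}{n}=\frac{B(k+1)}{8n}$.

Let $\alpha_j$ be the expected number of times the algorithm plays this arm in phase $j$ of instance $n$. Then $\sum_j\alpha_j\le B+1\le2B$. Instances $k$ and $n$ agree through phase $k$, so $\E[\REW^{(k)}]=\sum_{j\le k}j\alpha_j/n$. Since $\sum_{k\ge j}\frac1{k(k+1)}=\frac1j$,
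\[
\sum_{k=1}^n\frac{\E[\REW^{(k)}]}{k(k+1)}\le\frac{2B}{n},
\qquad\text{whereas}\qquad
\sum_{k=1}^n\frac{\OPT^{(k)}}{k(k+1)}\ge\frac{B\ln n}{8n}.
\]
So some instance $k$ has the claimed ratio.
\end{proof}

\section{Open questions}

The Lagrangian game of \citet{ISSS} also solves Stochastic BwK, whereas we prove nothing of that kind for Algorithm~\ref{alg}. Is there an equally short argument for one algorithm that has ratio $O(d\log T)$ on adversarial instances and sublinear regret on stochastic ones?

\begin{small}
\begin{thebibliography}{99}

\bibitem[Auer et~al.(2002)]{ACFS}
P.~Auer, N.~Cesa-Bianchi, Y.~Freund, and R.~E. Schapire.
The nonstochastic multiarmed bandit problem. \emph{SIAM J. Comput.}, 32(1), 2002.

\bibitem[Awerbuch et~al.(1993)]{AAP}
B.~Awerbuch, Y.~Azar, and S.~Plotkin.
Throughput-competitive on-line routing. In \emph{FOCS}, 1993.

\bibitem[Badanidiyuru et~al.(2018)]{BKS}
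A.~Badanidiyuru, R.~Kleinberg, and A.~Slivkins.
Bandits with knapsacks. \emph{J. ACM}, 65(3), 2018.

\bibitem[Bubeck and Cesa-Bianchi(2012)]{BCB}
S.~Bubeck and N.~Cesa-Bianchi.
Regret analysis of stochastic and nonstochastic multi-armed bandit problems. \emph{Foundations and Trends in Machine Learning}, 5(1), 2012.

\bibitem[Castiglioni et~al.(2022)]{CCK}
M.~Castiglioni, A.~Celli, and C.~Kroer.
Online learning with knapsacks: the best of both worlds. In \emph{ICML}, 2022. arXiv:2202.13710.

\bibitem[Gao et~al.(2021)]{GPK}
Y.~Gao, A.~Peysakhovich, and C.~Kroer.
Online market equilibrium with application to fair division. In \emph{NeurIPS}, 2021.

\bibitem[Immorlica et~al.(2022)]{ISSS}
N.~Immorlica, K.~A. Sankararaman, R.~Schapire, and A.~Slivkins.
Adversarial bandits with knapsacks. \emph{J. ACM}, 69(6), 2022. Preliminary version in \emph{FOCS} 2019. Numbering follows arXiv:1811.11881, version of July 2022.

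\bibitem[Kesselheim and Singla(2020)]{KS}
T.~Kesselheim and S.~Singla.
Online learning with vector costs and bandits with knapsacks. In \emph{COLT}, 2020. arXiv:2010.07346.

\bibitem[Sarkar et~al.(2025)]{SMS}
D.~Sarkar, S.~Mukhopadhyay, and A.~Sinha.
Online learning for approximately-convex functions with long-term adversarial constraints. arXiv:2508.16992, 2025.

\bibitem[Sarkar and Sinha(2026)]{SS}
D.~Sarkar and A.~Sinha.
A simple reduction scheme for constrained contextual bandits with adversarial contexts via regression. arXiv:2602.05019, 2026.

\bibitem[Slivkins(2019)]{Slivkins}
A.~Slivkins.
Introduction to multi-armed bandits. \emph{Foundations and Trends in Machine Learning}, 12(1--2), 2019. arXiv:1904.07272.

\bibitem[Zhou et~al.(2008)]{ZCL}
Y.~Zhou, D.~Chakrabarty, and R.~Lukose.
Budget constrained bidding in keyword auctions and online knapsack problems. In \emph{WINE}, 2008.

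\end{thebibliography}
\end{small}

\end{document}
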